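\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\La}{L_{\mathrm{asy}}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
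\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof of the List-Reconstruction Trade-Off\\ in Multiple Burst-Substitutions Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu, Sun, Xu, Ge and Schwartz proved that if a channel causes up to $t$ bursts of substitutions, the code corrects $\epsilon$ bursts, and the reads outnumber a ball of radius $\rho$, then the worst-case list has size of order $n^{\lambda}$, where $t-1=\epsilon+\rho+\lambda$. Their argument rests on a Kleitman-type diametric theorem, a Johnson-type bound, and Kahn's theorem on hypergraph matchings. We give a short, self-contained proof that needs none of these. The upper bound comes from one branching step: unless the reads lie in a ball of radius $\rho$, the words consistent with them are covered by boundedly many balls of radius $t-\rho-1$. The lower bound is a greedy construction. We keep the exact threshold on the number of reads, and the upper bound holds at every code length. The diametric theorem and the bound on the number of reads for unique reconstruction follow as corollaries.
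\end{abstract}

\section{Introduction}

\subsection{Overview and related work}

In Levenshtein's reconstruction problem~\cite{Lev}, a receiver sees $N$ distinct corrupted copies, or \emph{reads}, of one codeword. When the reads do not determine the codeword, the receiver outputs the list of all codewords consistent with them. The question is how long this list can be.

For binary codes correcting $\epsilon$ substitutions, over a channel causing $t=\epsilon+\ell$ of them, the list has bounded length once the reads outnumber a Hamming ball of radius $\ell-1$. A result of Yaakobi and Bruck~\cite{YB} gives the bound $\binom{2\ell}{\ell}$. Junnila, Laihonen and Lehtil\"a~\cite{JLL21} improved it to $2^\ell$, and showed that with fewer reads the list can grow with the code length. The same authors studied other numbers of reads, including fewer reads for list-decodable codes, in~\cite{JLL24}, and larger alphabets in~\cite{JLL25}. More recently, Wang, Yaakobi and Zhang~\cite{WYZ} gave conditions for unique reconstruction in terms of the distances between the reads.

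Yu, Sun, Xu, Ge and Schwartz~\cite{YSXGS} treated the channel $\ch(t,b)$, which causes up to $t$ bursts of length at most $b$. Their main theorem~\cite[Theorem~5.12]{YSXGS} states that for codes correcting $t-s-1$ bursts, and a number of reads of $b$-order $s-h$, the worst-case list size has exponent $\La(h)=h$. (The definitions are in Section~\ref{sec:prelim}.) For the upper bound, they prove by shifting an analogue of Kleitman's theorem~\cite{Kle} for the burst metric. This yields two distant reads. They then decompose the candidates relative to these reads and apply a Johnson-type bound. For the lower bound, they extract a code from a hypergraph matching supplied by Kahn's theorem~\cite{Kahn}. We know of no other proof for general $b$.

\subsection{Our contributions}

We reprove this theorem from the definitions, for every alphabet size and burst length. Write $V_r$ for the size of a ball of radius $r$. Theorem~\ref{thm:main} shows that the worst-case list size is $\Theta(n^h)$, uniformly over the whole range
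\[
V_{s-h}<N\le V_{s-h+1}.
\]
The complete proof is in Sections~\ref{sec:cover} and~\ref{sec:list}, and it invokes no outside result.

The simplification costs nothing in the constant. The explicit upper bound in~\cite[Theorem~5.9]{YSXGS} is $tq^{b(h+10t)}n^h$, and its proof needs $n$ large. A short double count, in Proposition~\ref{prop:constant}, gives $q^{b(h+7t)}n^h$ for every $n$. We also deduce, in a few lines each, two results that have separate proofs in~\cite{YSXGS}: that $O(n^s)$ reads suffice for unique reconstruction, and the diametric theorem.

\subsection{Techniques}

Rather than look for two reads that are far from each other, we look for one read that is far from our current guess. Suppose the candidates under consideration lie within distance $k\ge t-\rho$ of a word $\bz$. If $N>V_\rho$, then by pigeonhole some read $\by$ is at distance more than $\rho$ from $\bz$. A candidate at distance $k$ from $\bz$ is too far from $\by$, unless one of its bursts is close to a position where $\by$ and $\bz$ differ. There are only boundedly many such bursts. We guess one, add it to $\bz$, and lower $k$ by one.

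This branching rule is adapted from the bounded search tree of Gramm, Niedermeier and Rossmanith~\cite{GNR} for the \textsc{Closest String} problem in the Hamming metric. What we add is its extension to bursts, and the observation that the number of reads alone keeps the search going down to radius $t-\rho-1$. Confining the list to boundedly many small balls is also the idea behind the Sauer--Shelah argument of~\cite{JLL21,JLL24}, which gives a better constant when $q=2$ and $b=1$.

For the lower bound we place the reads and the code in concentric balls, as in~\cite{YSXGS}. The code is Gilbert's greedy code~\cite{Gil}, written in unary in the manner of Kautz and Singleton~\cite{KS}.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:cover} proves the covering theorem, and Section~\ref{sec:list} proves the trade-off. Section~\ref{sec:further} contains the improved constant and the two corollaries, none of which is needed for the trade-off. We conclude in Section~\ref{sec:con}.

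\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The integers $q\ge2$ and $b,t\ge1$ are fixed, and asymptotic notation refers to $n\to\infty$. The alphabet $\Sigma_q$ is an Abelian group of order $q$. We write $[n]=\set{1,\dots,n}$, and $\supp(\bx)$ for the set of nonzero positions of $\bx\in\Sigma_q^n$. The Hamming distance is $d_H$. The \emph{window} with start $i\in[n]$ is the set of positions $i,i+1,\dots,i+b-1$, taken modulo $n$.

\subsection{Burst metric and channel}

A \emph{burst} is a vector of $\Sigma_q^n$ whose support lies in one window. In particular, $\zero$ is a burst. The weight $\wt_b(\bx)$ is the least number of bursts with sum $\bx$. Equivalently,
\begin{equation}\label{eq:weight}
\wt_b(\bx)\text{ is the least number of windows that cover }\supp(\bx).
\end{equation}
Indeed, the support of a sum lies in the union of the supports. Conversely, a cover splits $\bx$ into bursts once each position of $\supp(\bx)$ is assigned to one window containing it.

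The burst distance $d_b(\bx,\by)=\wt_b(\bx-\by)$ is a translation-invariant metric. Its ball of radius $r$ about $\bz$, denoted $\Ball_r(\bz)$, consists of the vectors $\bz+\be_1+\dots+\be_r$ in which each $\be_i$ is a burst. Let $V_r$ be the size of this ball. There are at most $nq^b$ bursts, and every vector with $r$ nonzero entries is a sum of $r$ bursts. Hence
\begin{equation}\label{eq:volume}
\binom nr\le V_r\le (nq^b)^r .
\end{equation}
On input $\bx$, the channel $\ch(t,b)$ may output any element of $\Ball_t(\bx)$. A code $\cC\subseteq\Sigma_q^n$ is \emph{$(\epsilon,b)$-burst-correcting} if the balls of radius $\epsilon$ about its codewords are pairwise disjoint. Equivalently, no ball of radius $\epsilon$ contains two codewords.

\subsection{The list-reconstruction problem}

We follow the definitions of~\cite{YSXGS}. For a set $Y\subseteq\Sigma_q^n$ of reads, put
\[
X(Y)=\bigcap_{\by\in Y}\Ball_t(\by).
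\]
The \emph{list} of $Y$ with respect to a code $\cC$ is $\cC\cap X(Y)$. For $0\le s\le t-1$, let $L(s,N)$ be the maximum of $\abs{\cC\cap X(Y)}$ over all $(t-s-1,b)$-burst-correcting codes $\cC\subseteq\Sigma_q^n$ and all sets $Y$ of $N$ reads. Requiring $Y$ to come from a transmitted codeword only excludes empty lists.

A function $N(n)$ has \emph{$b$-order} $\rho\ge0$, written $\Ord_b(N)=\rho$, if $N(n)>V_\rho$ for all large $n$ and $N(n)=o(V_{\rho+1})$. By~\eqref{eq:volume}, $V_\rho+1=\Theta(n^\rho)$ is such a function. For $0\le h\le s$, define
\[
\La(h)=\inf_{N:\,\Ord_b(N)=s-h}\ \liminf_{n\to\infty}\frac{\log_q L(s,N(n))}{\log_q n}.
\]

\section{Intersections of Error Balls}\label{sec:cover}

Call a burst $\be$ \emph{near} a vector $\by$ if some window meets both $\supp(\be)$ and $\supp(\by)$. We first check that few bursts are near $\by$, and that the other bursts do not interact with it.

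\begin{lemma}\label{lem:near}
Let $\by\in\Sigma_q^n$.
\begin{enumerate}
\item[(i)] At most $(4b-3)q^b\wt_b(\by)$ bursts are near $\by$.
\item[(ii)] If $\bx$ is a sum of bursts none of which is near $\by$, then $d_b(\bx,\by)=\wt_b(\bx)+\wt_b(\by)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
(i) Cover $\supp(\by)$ by $\wt_b(\by)$ windows. Two windows that meet have starts at cyclic distance at most $b-1$. So a burst near $\by$ lies in a window whose start is within $2b-2$ of the start of a window of the cover. There are at most $(4b-3)\wt_b(\by)$ such windows, and each supports at most $q^b$ bursts.

(ii) No window meets both $\supp(\bx)$ and $\supp(\by)$. Thus $\supp(\bx-\by)$ is the disjoint union of these two sets, and any cover of it by windows splits into a cover of each. Now apply~\eqref{eq:weight}.
\end{proof}

From now on, let $K=8tbq^b$.

\begin{theorem}\label{thm:cover}
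Let $0\le\rho<t$, and suppose that no ball of radius $\rho$ contains $Y\subseteq\Sigma_q^n$. Then $X(Y)$ is covered by at most $K^{\rho+1}$ balls of radius $t-\rho-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The set $X=X(Y)$ lies in one ball of radius $t$, centered at any element of $Y$. It therefore suffices to prove the following, and to apply it for $k=t,t-1,\dots,t-\rho$ in turn:
\begin{quote}
If $t-\rho\le k\le t$ and $\bz\in\Sigma_q^n$, then $X\cap\Ball_k(\bz)$ is covered by at most $K$ balls of radius $k-1$.
\end{quote}
We may assume that this set is nonempty and, translating $Y$ and $\bz$ together, that $\bz=\zero$. Since $Y\not\subseteq\Ball_\rho(\zero)$, there is $\by\in Y$ with $\wt_b(\by)>\rho$. Since $\Ball_t(\by)$ meets $\Ball_k(\zero)$, we also have $\wt_b(\by)\le 2t$. Take the balls $\Ball_{k-1}(\be)$, where $\be$ is $\zero$ or a burst near $\by$. By Lemma~\ref{lem:near}(i), there are at most $1+2t(4b-3)q^b\le K$ of them.

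Let $\bx\in X\cap\Ball_k(\zero)$. If $\wt_b(\bx)<k$, then $\bx\in\Ball_{k-1}(\zero)$. Otherwise, write $\bx=\be_1+\dots+\be_k$ as a sum of bursts. If no $\be_i$ were near $\by$, Lemma~\ref{lem:near}(ii) would give
\[
d_b(\bx,\by)=k+\wt_b(\by)>(t-\rho)+\rho=t,
\]
contrary to $\bx\in X$. So some $\be_i$ is near $\by$, and $\bx\in\Ball_{k-1}(\be_i)$.
\end{proof}

\section{List-Reconstruction Codes in \texorpdfstring{$\ch(t,b)$}{ch(t,b)}}\label{sec:list}

In this section $0\le h\le s\le t-1$, and we write
\[
\epsilon=t-s-1,\qquad \rho=s-h,\qquad\text{so that}\qquad t-\rho-1=\epsilon+h .
\]

\subsection{A lower bound on the list size}

\begin{theorem}\label{thm:lower}
If $n\ge bt$ and $1\le N\le V_{\rho+1}$, then $L(s,N)\ge 2^{-t}\bigl(n/(2bt)\bigr)^h$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $w=\epsilon+h=t-\rho-1$, and let $Y$ consist of any $N$ elements of $\Ball_{\rho+1}(\zero)$. By the triangle inequality, $\Ball_w(\zero)\subseteq X(Y)$. So we only need an $(\epsilon,b)$-burst-correcting code of the stated size inside $\Ball_w(\zero)$. For $h=0$, take $\set{\zero}$.

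For $h\ge1$, let $m=\lfloor n/(bw)\rfloor\ge n/(2bt)$. Let $A\subseteq[m]^w$ be a maximal set with pairwise Hamming distances greater than $\epsilon$. The Hamming balls of radius $\epsilon$ about $A$ cover $[m]^w$, and each has at most $\binom w\epsilon m^\epsilon\le 2^tm^\epsilon$ elements. Hence $\abs{A}\ge2^{-t}m^h$.

For $\ba=(a_1,\dots,a_w)\in A$, let $\bx_{\ba}\in\Ball_w(\zero)$ have a fixed nonzero symbol at the positions $b((i-1)m+a_i)$, $i\in[w]$, and zeros elsewhere. No window contains two of the positions $b,2b,\dots,wmb$. So for distinct $\ba,\ba'\in A$,
\[
d_b(\bx_{\ba},\bx_{\ba'})=d_H(\bx_{\ba},\bx_{\ba'})=2d_H(\ba,\ba')>2\epsilon ,
\]
and $\set{\bx_{\ba}:\ba\in A}$ is the required code.
\end{proof}

\subsection{An upper bound on the list size}

\begin{theorem}\label{thm:upper}
If $N>V_\rho$, then $L(s,N)\le K^{\rho+1}V_h\le K^{\rho+1}(nq^b)^h$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
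A set $Y$ of $N$ reads does not fit in a ball of radius $\rho$. By Theorem~\ref{thm:cover}, $X(Y)$ is covered by at most $K^{\rho+1}$ balls of radius $\epsilon+h$. Each of these is a union of $V_h$ balls of radius $\epsilon$, since
\begin{equation}\label{eq:split}
\Ball_{\epsilon+h}(\bz)=\bigcup_{\bu\in\Ball_h(\bz)}\Ball_\epsilon(\bu).
\end{equation}
A ball of radius $\epsilon$ contains at most one codeword, which gives the first inequality. The second is~\eqref{eq:volume}.
\end{proof}

\subsection{Summary of \texorpdfstring{$\La(h)$}{Lasy(h)}}

\begin{theorem}\label{thm:main}
Fix integers $q\ge2$, $b\ge1$ and $0\le h\le s\le t-1$. Then $L(s,N)=\Theta(n^h)$, uniformly for $V_{s-h}<N\le V_{s-h+1}$. In particular,
\[
\La(h)=h .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Theorems~\ref{thm:lower} and~\ref{thm:upper}. Every function of $b$-order $s-h$ lies in the stated range for large $n$, so the second follows.
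\end{proof}

\begin{rmk}
The hypothesis of~\cite[Theorem~5.12]{YSXGS} is printed as $t\ge s\ge h\ge1$, but $L(s,N)$ is defined there, as here, only for $s\le t-1$. This restriction is needed. If $s=t$ were taken to mean an arbitrary code, Theorem~\ref{thm:cover} with $\rho=t-h$ would bound the list by $O(n^{h-1})$.
\end{rmk}

\section{Further Consequences}\label{sec:further}

\subsection{Improvement of the constant}

In the proof of Theorem~\ref{thm:cover}, a candidate may lie in several of the smaller balls. Counting this multiplicity gives a bound below that of~\cite[Theorem~5.9]{YSXGS} for all values of the parameters.

\begin{prop}\label{prop:constant}
Let $0\le h\le s\le t-1$. For every $n$ and every $N>V_{s-h}$,
\[
L(s,N)\le q^{b(h+7t)}n^h .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
Keep the notation of Section~\ref{sec:list}. Let $\cL$ be the list of a set $Y$ of $N$ reads, which we may assume is nonempty, and put $f(k)=\max_{\bz}\abs{\cL\cap\Ball_k(\bz)}$. Then $f(t)=\abs{\cL}$, and $f(t-\rho-1)\le(nq^b)^h$ by~\eqref{eq:split} and~\eqref{eq:volume}.

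Let $k=t-\rho-1+i$ with $1\le i\le\rho+1$. Translate so that $f(k)$ is attained at $\bz=\zero$, and choose $\by\in Y$ with $\rho<\wt_b(\by)\le2t$ as before. Let $\bx=\be_1+\dots+\be_k\in\cL$ have weight exactly $k$. These bursts are distinct, since two equal ones could be merged. Suppose that $j$ of them are near $\by$, and let $\bv$ be the sum of the others. Then $d_b(\bx,\bv)\le j$ and $\wt_b(\bv)\ge k-j$, so Lemma~\ref{lem:near}(ii) gives
\[
t\ge d_b(\bx,\by)\ge d_b(\bv,\by)-j\ge(k-j)+(\rho+1)-j=t+i-2j .
\]
Thus $\bx$ lies in $\Ball_{k-1}(\be)$ for at least $i/2$ of the at most $K$ bursts $\be$ near $\by$. It follows that at most $(2K/i)f(k-1)$ elements of $\cL$ have weight $k$. At most $f(k-1)$ have smaller weight, so $f(k)\le(1+2K/i)f(k-1)$. Finally, using $\rho+1\le t$ and $t!\ge(t/3)^t$,
\[
\prod_{i=1}^{\rho+1}\Bigl(1+\frac{2K}{i}\Bigr)\le\frac{(2K+t)^t}{t!}\le(48bq^b+3)^t\le(64^bq^b)^t\le q^{7bt}.\qedhere
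\]
\end{proof}

\subsection{Unique reconstruction}

Exchanging the roles of reads and codewords gives the $O(n^s)$ bound of~\cite[Theorem~4.5]{YSXGS}.

\begin{cor}\label{cor:unique}
Let $0\le s\le t-1$, and let $\cC$ be $(t-s-1,b)$-burst-correcting. Over $\ch(t,b)$, any $K^{t-s}V_s+1=O(n^s)$ distinct reads determine the transmitted codeword.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
No ball of radius $t-s-1$ contains two distinct codewords $\bx,\bx'$. By Theorem~\ref{thm:cover} with $Y=\set{\bx,\bx'}$, the set $\Ball_t(\bx)\cap\Ball_t(\bx')$ is covered by at most $K^{t-s}$ balls of radius $s$.
\end{proof}

\subsection{The diametric theorem}

Letting one set play both roles gives~\cite[Theorem~5.8]{YSXGS}, together with a stability statement.

\begin{cor}\label{cor:diam}
Fix $d\ge1$, and let all burst distances within $\cA\subseteq\Sigma_q^n$ be at most $2d$. Then $\cA$ lies in a ball of radius $d$, or
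\[
\abs{\cA}\le(16dbq^b)^{d+1}V_{d-1}.
\]
In particular, for large $n$ we have $\abs{\cA}\le V_d$, with equality exactly when $\cA$ is a ball of radius $d$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
With $t=2d$ we have $\cA\subseteq X(\cA)$. If no ball of radius $d$ contains $\cA$, apply Theorem~\ref{thm:cover} with $Y=\cA$ and $\rho=d$. The last statement holds because $V_{d-1}=o(V_d)$ by~\eqref{eq:volume}.
\end{proof}

\section{Conclusion}\label{sec:con}

Each term in $t-1=\epsilon+\rho+\lambda$ corresponds to one step of the proof. One read confines the list to a ball of radius $t$. Having more than $V_\rho$ reads lowers the radius by $\rho+1$, at the cost of a constant factor. Enumerating $\lambda=h$ further bursts costs a factor $O(n^\lambda)$, and the code corrects the remaining $\epsilon$. We have not tried to close the gap between the constants in Theorem~\ref{thm:lower} and Proposition~\ref{prop:constant}, and it would be interesting to determine the leading constant of $L(s,N)$ for general $b$.

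\end{document}
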